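\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Lq}{\mathscr L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\dT}{\dd_{\T}}
\newcommand{\dF}{\dd^{F}_{\T}}
\newcommand{\Nb}{\boldsymbol\nabla}
\newcommand{\HW}{\tilde{\Nb}{}}
\newcommand{\EHW}{\HW^{\mathrm{End}}}
\newcommand{\FHW}{\tilde{\mathcal D}}
\newcommand{\Dk}{\mathrm D_k}
\newcommand{\Ak}{\mathscr A_k}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Obs}{Obs}
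\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}

\title{A short route to the formal Hitchin-Witten connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Andersen and Malus\`a that the Hitchin-Witten connection at level $t=k+is$ determines a unique flat formal connection as $s\to\infty$.
For infinitely many complex values of $s$, the Hitchin-Witten connection is locally the product of a Hitchin connection and the conjugate of another.
Flatness then follows from a polynomial identity, and the curvature computation on which the original proof rests is not needed.
We also give short proofs of the three accompanying theorems on formal trivialisations, and solve the recursion in genus $1$ in closed form.
\end{abstract}

\tableofcontents

\section{Introduction}

Geometric quantisation of the moduli space of flat $\SU(n)$-connections on a surface $\Sigma$ produces a vector bundle over the Teichm\"uller space $\T$, equipped with the projectively flat Hitchin connection~\cite{Hit90,ADPW91}.
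By expanding its action on Toeplitz operators at large level, Andersen~\cite{And12} obtained a formal connection, whose invariant trivialisations give invariant deformation quantisations.

For $\SL(n,\Cx)$ the level is a complex number $t=k+is$, with $k$ a positive integer.
Witten~\cite{Wit91} found the corresponding connection, which acts on all smooth sections of the $k$-th power of the pre-quantum line bundle $\Lq$.
Andersen and Gammelgaard~\cite{AG14} defined it for rigid families of K\"ahler structures on a symplectic manifold $\M$, and proved it projectively flat by a long computation of the symbols of its curvature.
In the notation of Section~\ref{sec:setting}, this Hitchin-Witten connection acts on a family $D$ of operators by
\begin{equation}
\label{eq:EHW}
\EHW D=\dF D+\frac1{2t}[b,D]-\frac1{2\bar t}[\bar b,D]\,.
\end{equation}

Fix $k$, call $\Dk$ the algebra of finite-order differential operators on $\Lq^k$, and put $h=s^{-1}$ and $\Ak=\Dk[[h]]$.
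Our purpose is to give a simpler proof of the following theorem of Andersen and Malus\`a~\cite{AM19}.

\begin{Theorem}
\label{thm:main}
Assume the hypotheses of Section~\ref{sec:hyp}.
There is exactly one formal connection $\FHW=\dT+\sum_{l\ge0}\FHW^{(l)}h^l$ on $\Ak\times\T\to\T$ such that
\begin{equation}
\label{eq:asymptotic}
\EHW_VD-V[D]-\sum_{l=0}^{L}\FHW^{(l)}_V(D)\,s^{-l}=o(s^{-L})\qquad\text{as }s\to\infty
\end{equation}
for all vector fields $V$ on $\T$, all operators $D$ and all $L\ge1$.
It is flat, invariant under the symmetry group $\Gamma$, and given by
\begin{equation}
\label{eq:FHW}
\FHW D=\dF D-\frac1{2k}\sum_{l=1}^\infty(ikh)^l\bigl[b-(-1)^l\bar b,D\bigr]\,.
\end{equation}
\end{Theorem}

The other three theorems in the introduction of~\cite{AM19} concern trivialisations, and we prove them as well.
A trivialisation extends each $D$ with $\dF D=0$ to a parallel series $\Rc(D)=\sum_l\Rc^{(l)}(D)h^l$ with $\Rc^{(0)}(D)=D$.
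It is called invariant if $D\mapsto\Rc(D)$ commutes with $\Gamma$.
By~\eqref{eq:FHW}, the series is parallel when, for every $l\ge0$,
\begin{equation}
\label{eq:recursion}
\dF\Rc^{(l)}(D)=\Obs^{(l)}:=\frac1{2k}\sum_{n=1}^l(ik)^n\bigl[b-(-1)^n\bar b,\Rc^{(l-n)}(D)\bigr]\,.
\end{equation}

\begin{Theorem}
\label{thm:closed}
If $\Rc^{(0)}(D),\dots,\Rc^{(l-1)}(D)$ solve~\eqref{eq:recursion} in all degrees below $l$, then $\dF\Obs^{(l)}=0$.
\end{Theorem}

Let $a=-\frac i2e^{-F}\Delta\,e^F$, where $\Delta$ is the Laplacian and $F$ the Ricci potential.

\begin{Theorem}
\label{thm:curve}
Let $\mathcal C_f$ be the multiplication by a smooth function $f$ on $\M$.
Then $\Rc^{(1)}(\mathcal C_f)=[a,\mathcal C_f]$ is a $\Gamma$-invariant solution of~\eqref{eq:recursion} for $l=1$, and
\[
\EHW\bigl(\mathcal C_f+\Rc^{(1)}(\mathcal C_f)\,s^{-1}\bigr)=o(|t|^{-1})\qquad\text{as }s\to\infty\,.
\]
\end{Theorem}

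For the moduli space of a surface of genus $1$, Andersen and Malus\`a seek solutions of the form
\begin{equation}
\label{eq:ansatz}
\Rc^{(l)}=\sum_{j=0}^l\alpha_j^{(l)}\frac{\ad_a^{\,l-j}}{(l-j)!}\,,\qquad\alpha_j^{(l)}\in\Cx\,,
\end{equation}
and are led to the numeric recursion
\begin{equation}
\label{eq:numeric}
E^\pm_{m,l}:=\sum_{j=0}^{m-1}\biggl(\frac{(\pm2ik)^{m-j}}{2\,(m-j)!}\alpha_j^{(l)}-(\pm ik)^{m-j}\alpha_j^{(l-m+j)}\biggr)=0\,,\quad1\le m\le l\,.
\end{equation}
Write $u=\frac1k\arctan(kh)\in h\,\Cx[[h]]$, and let $[h^l]$ denote the coefficient of $h^l$.

\begin{Theorem}
\label{thm:genus1}
Suppose that $\Sigma$ has genus $1$.
\begin{enumerate}
\item[(i)] Each sequence $(\alpha_l^{(l)})_{l\ge0}$ extends to exactly one solution of~\eqref{eq:numeric}, namely
\[
\alpha_j^{(l)}=[h^l]\bigl(\varphi\,u^{l-j}\bigr)\,,\qquad\text{where }\varphi=\sum_{l\ge0}\alpha_l^{(l)}h^l\,.
\]
\item[(ii)] The operators~\eqref{eq:ansatz} solve~\eqref{eq:recursion} for all $D\in\Dk$ if and only if~\eqref{eq:numeric} holds, and then $\Rc=\varphi\exp(u\ad_a)$.
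Taking $\alpha_0^{(0)}=1$ gives infinitely many $\Mod_\Sigma$-invariant trivialisations, any two of which differ by a factor in $\Cx[[h]]$.
\item[(iii)] The choice $\varphi=1$ is the formal expansion of Witten's trivialisation $D\mapsto e^{-r\Delta}De^{r\Delta}$, where $e^{4kr}=-\bar t/t$.
\end{enumerate}
\end{Theorem}

The substance of Theorem~\ref{thm:main} is the flatness.
In~\cite{AM19} it is obtained by comparing the formal curvature with the exact one order by order, using two results of the computation in~\cite{AG14}: projective flatness, and the centrality of $[b\wedge b]$.
We assume neither.
Instead we observe that, for $t=2p+\lambda$ with $p$ an integer and $\lambda$ the constant of Section~\ref{sec:hyp},
\[
\HW(\psi\bar\chi)=\bigl(\Nb^{(p)}\psi\bigr)\bar\chi+\psi\,\overline{\Nb^{(p-k)}\chi}\,.
\]
Here $\Nb^{(p)}$ is the Hitchin connection at level $p$, while $\psi$ and $\chi$ are local holomorphic sections.
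The curvature of $\Nb^{(p)}$ is scalar on such sections, as we show by comparing different levels.
Hence $\EHW$ is flat for infinitely many $s$, which suffices because it is rational in $s$.
We quote only two standard facts: the variation formula for the Ricci form, and the existence of holomorphic charts depending smoothly on parameters.

Theorems~\ref{thm:closed} and~\ref{thm:curve} then take a few lines each.
In Theorem~\ref{thm:genus1}, one conjugation and one identity of power series replace the binomial sums and triangular matrices of~\cite{AM19}.

Several ingredients come from earlier work.
The view of the complex theory as made of two chiral halves goes back to Witten~\cite{Wit91}.
That the two connections have essentially the same curvature is a finding of~\cite{AG14}, and the product formula explains it.
Lemma~\ref{lem:hol} is the local form of Andersen's construction of the Hitchin connection~\cite[Section~2]{And12}, and we follow his argument.
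The strategy of proving a curvature scalar by lowering its order as a holomorphic operator is Hitchin's~\cite{Hit90}; see also~\cite{GJ98,BBMP}.
Theorem~\ref{thm:closed} is proved by the usual argument for flat formal connections, cf.~\cite[Section~5]{And12}.
In genus $1$, the commutation relations and the conjugation by $e^{r\Delta}$ are due to Witten, and are detailed in~\cite{AMa16,AM19}.

\subsection*{Plan of the exposition}

Section~\ref{sec:setting} fixes the setting and proves the product formula.
Section~\ref{sec:convergence} explains how the asymptotic estimates are understood.
Theorems~\ref{thm:main}, \ref{thm:closed} and~\ref{thm:curve} are proved in Section~\ref{sec:formal}, and Theorem~\ref{thm:genus1} in Section~\ref{sec:genus1}.
The Appendix collects some elementary local facts on differential operators.

\section{K\"ahler families and the Hitchin-Witten connection}
\label{sec:setting}

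\subsection{Hypotheses and notation}
\label{sec:hyp}

Let $(\M,\omega)$ be a symplectic manifold, not necessarily compact, and let $\Lq$ be a Hermitian line bundle with a unitary connection of curvature $-i\omega$.
Let $J$ be a smooth family of K\"ahler structures on $(\M,\omega)$, parametrised by the points $\sigma$ of a complex manifold $\T$.
We write $g=\omega\cdot J$ for the metric, $\tilde g$ for its inverse, $\rho$ for the Ricci form and $\delta$ for the divergence; a dot denotes contraction.
The $(1,0)$ part of a vector field $V$ on $\T$ is denoted $V'$.

Put $\tilde G=-\dT\tilde g$.
Then $V[J]=\tilde G(V)\cdot\omega$, and $\tilde G=G+\bar G$ with $G$ and $\bar G$ of types $(2,0)$ and $(0,2)$ on $\M$.
The hypotheses, which are those of~\cite{AG14,AM19}, are as follows.
\begin{enumerate}
\item[(H1)] $H^1(\M,\R)=0$ and, for each $\sigma$, all holomorphic functions on $\M$ are constant and all holomorphic vector fields vanish.
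\item[(H2)] The family is holomorphic and rigid: $G(V)=G(V')$, and this tensor field is holomorphic on $\M$.
\item[(H3)] There are a constant $\lambda$ and a smooth real function $F$ on $\M\times\T$ with $\rho=\lambda\omega+2i\partial\bar\partial F$.
\end{enumerate}
By (H1), \emph{every closed $(0,1)$-form on $\M$ vanishes}, since it is the differential of an anti-holomorphic function.
In particular, $F$ is unique up to a function of $\sigma$ alone.
We denote by $\Gamma$ a group acting by automorphisms on $\T$ and on $(\M,\omega,\Lq)$, in such a way that $J$ is equivariant.

For a symmetric bivector field $B$, let $\Delta_B=\nabla^2_B+\nabla_{\delta B}$, acting on any power of $\Lq$.
In Darboux coordinates this is $\nabla_\mu B^{\mu\nu}\nabla_\nu$, so the Laplacian $\Delta=\Delta_{\tilde g}$ satisfies $\dT\Delta=-\Delta_{\tilde G}$.
Set
\[
b=\Delta_G+2\nabla_{G\cdot\dd F}-2\lambda\,\partial_\T F\,,\qquad
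\bar b=\Delta_{\bar G}+2\nabla_{\bar G\cdot\dd F}-2\lambda\,\bar\partial_\T F\,.
\]

\begin{Definition}
Let $p$ be an integer with $2p+\lambda\ne0$.
The Hitchin connection on sections of $\Lq^p$ and the Hitchin-Witten connection on sections of $\Lq^k$ are
\[
\Nb^{(p)}=\dT+\frac{b}{4p+2\lambda}+\partial_\T F\,,\qquad
\HW=\dT+\frac b{2t}-\frac{\bar b}{2\bar t}+\dT F\,.
\]
We allow every complex $s\ne\pm ik$, always reading $t=k+is$ and $\bar t=k-is$.
\end{Definition}

The connection that $\HW$ induces on operators is~\eqref{eq:EHW}, where
\[
\dF X=\dT X+[\dT F\wedge X]=e^{-F}\,\dT\bigl(e^FXe^{-F}\bigr)\,e^F
\]
for an operator-valued form $X$.
Both $\dF$ and its $(1,0)$ part $\partial^F_\T$ square to zero.
Put $\Delta^F=e^{-F}\Delta\,e^F$.
Since $e^{-F}\Delta_G\,e^F$ differs from $\Delta_G+2\nabla_{G\cdot\dd F}$ by a function, we have
\begin{equation}
\label{eq:primitive}
b=-\partial_\T^F\Delta^F+c\,,\qquad b+\bar b=-\dF\Delta^F+c+\bar c\,,
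\end{equation}
where $c=-e^{-F}\Delta_G(e^F)-2\lambda\,\partial_\T F$ is a function-valued form which does not depend on the level.

\subsection{Factorisation at special levels}
\label{sec:factor}

The only purpose of this subsection is to show that $\EHW$ is flat for infinitely many $s$.
A reader who accepts this from~\cite{AG14}, as is done in~\cite{AM19}, may skip it together with the Appendix.

By a \emph{holomorphic family} in $\Lq^p$ we mean a smooth section over an open subset of $\M\times\T$ which is $J_\sigma$-holomorphic for each $\sigma$.
In holomorphic coordinates, with $\omega=ig_{j\bar l}\,\dd z^j\wedge\dd\bar z^l$, the covariant derivatives on $\Lq^p$ satisfy
\begin{equation}
\label{eq:ccr}
[\nabla_j,\nabla_m]=0\,,\qquad[\nabla_{\bar l},\nabla_j]=-p\,g_{j\bar l}\,.
\end{equation}

\begin{Lemma}
\label{lem:hol}
If $\psi$ is a holomorphic family in $\Lq^p$, then so is $\Nb^{(p)}_V\psi$.
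\end{Lemma}

\begin{proof}
The Ricci form of a family of K\"ahler structures on $(\M,\omega)$ varies by $V[\rho]=\frac12\dd(\delta\tilde G(V)\cdot\omega)$; see~\cite[Section~2]{AG14}.
On the other hand, (H3) gives $V'[\rho]=\dd\bigl(2i\bar\partial V'[F]-\dd F\cdot G(V)\cdot\omega\bigr)$.
Hence the $(0,1)$-form
\[
4i\bar\partial V'[F]-\bigl(\delta G(V)+2\,\dd F\cdot G(V)\bigr)\cdot\omega
\]
is closed, and so vanishes.
Fix $\sigma$ and holomorphic coordinates.
Write $G^{mj}$ for the components of $G(V)$, and put $G^m_{\bar l}=G^{mj}g_{j\bar l}$ and $w=\log\det(g_{j\bar l})+2F$.
This vanishing and (H3) then read
\[
\partial_mG^m_{\bar l}+(\partial_mw)\,G^m_{\bar l}=4\,\partial_{\bar l}V'[F]\,,\qquad
\partial_{\bar l}\partial_mw=-\lambda g_{m\bar l}\,.
\]
Now $b(V)=(\nabla_m+\partial_mw)\circ G^{mj}\nabla_j-2\lambda V'[F]$ with $G^{mj}$ holomorphic, so by~\eqref{eq:ccr}
\begin{align*}
[\nabla_{\bar l},b(V)]
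&=-(p+\lambda)\,G^j_{\bar l}\nabla_j-p\,(\nabla_m+\partial_mw)\circ G^m_{\bar l}-2\lambda\,\partial_{\bar l}V'[F]\\
&=-(2p+\lambda)\bigl(G^j_{\bar l}\nabla_j+2\,\partial_{\bar l}V'[F]\bigr)\,.
\end{align*}
Therefore $2\nabla_{\bar l}\Nb^{(p)}_V\psi=2\nabla_{\bar l}V[\psi]-G^j_{\bar l}\nabla_j\psi$.
The right-hand side is the derivative along $V$ of $\nabla_{X+iJX}\psi$ for the fixed vector field $X=\partial_{\bar l}$, and this section is identically zero.
\end{proof}

As in the Appendix, we call an operator \emph{pure} if it involves only the derivatives $\nabla_j$.
We write $P'$ for the pure operator which agrees with $P$ on local holomorphic sections.

\begin{Lemma}
\label{lem:scalar}
The curvature of $\Nb^{(p)}$ acts on holomorphic families as the multiplication by a scalar $2$-form $\kappa_p$ on $\T$.
\end{Lemma}

\begin{proof}
Fix $\sigma$ and let $K$ be the curvature evaluated on tangent vectors $V$ and $W$.
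It is a differential operator on $\M$, and it preserves local holomorphic sections by Lemma~\ref{lem:hol}.
By Lemma~\ref{lem:pure}(iii), it suffices to show that $K'$ has order at most $1$.
There are two cases.

Suppose that $W$ has type $(0,1)$.
Then there is no commutator term, and $K$ has order at most $2$, with symbol proportional to $\dT G(V,W)=-\dT\bar G(V,W)$.
The values of $\bar G$ are locally sums of products of two $(0,1)$ vector fields, so by the Leibniz rule their derivatives have no $(2,0)$ part.
Thus $K'$ has order at most $1$, by Lemma~\ref{lem:pure}(i).

Suppose that $V$ and $W$ have type $(1,0)$.
By~\eqref{eq:primitive} we have $\partial^F_\T b=\partial_\T c$, so
\[
(4p+2\lambda)^2K=B+(4p+2\lambda)\gamma\,,\qquad B=[b(V),b(W)]\,,\quad\gamma=\partial_\T c(V,W)\,.
\]
The operator $B=\sum_IB_I\nabla^I$ is pure, and neither its coefficients nor the function $\gamma$ depend on $p$.
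Parts (ii) and (iii) of Lemma~\ref{lem:pure} give
\[
\sum_I(\partial_{\bar l}B_I)\nabla^I-p\,B^{[l]}+(4p+2\lambda)\,\partial_{\bar l}\gamma=0\,.
\]
The coefficient of each $\nabla^I$ here is affine in $p$, and vanishes at every level with $2p+\lambda\neq0$.
Taking the part linear in $p$, we find that $B^{[l]}=4\,\partial_{\bar l}\gamma$ is a function for every $l$.
By Lemma~\ref{lem:pure}(ii), $B$ has order at most $1$, and so does $K$.
\end{proof}

\begin{Proposition}
\label{prop:factor}
The connection $\EHW$ is flat for infinitely many $s\in\Cx$.
\end{Proposition}

\begin{proof}
Take integers $p$ and $q=p-k$ with $2p+\lambda$ and $2q+\lambda$ non-zero.
Choose $s$ so that $t=2p+\lambda$; then $\bar t=2k-t=-(2q+\lambda)$.
Let $\psi$ and $\chi$ be holomorphic families in $\Lq^p$ and $\Lq^q$.
As $\bar\Lq=\Lq^{-1}$, the product $\psi\bar\chi$ is a section of $\Lq^k$.
Since $b$ is pure and $\nabla_j\bar\chi=0$, we have $b(\psi\bar\chi)=(b\psi)\bar\chi$, and likewise $\bar b(\psi\bar\chi)=\psi\,\overline{b\chi}$.
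Hence, for real $V$,
\[
\HW_V(\psi\bar\chi)=\bigl(\Nb^{(p)}_V\psi\bigr)\bar\chi+\psi\,\overline{\Nb^{(q)}_V\chi}\,.
\]
Lemma~\ref{lem:hol} allows us to apply this formula twice.
The mixed terms cancel in the curvature, which by Lemma~\ref{lem:scalar} multiplies $\psi\bar\chi$ by $\kappa_p+\bar\kappa_q$.
Such products span all jets of sections of $\Lq^k$, so the curvature of $\HW$ equals this scalar form.
It therefore commutes with every operator.
\end{proof}

\section{Meaning of the asymptotic estimates}
\label{sec:convergence}

At a given point of $\T$, each expression that we have to estimate is a linear combination of finitely many fixed operators, with coefficients rational in $s$.
We say that it is $o(s^{-L})$ if this holds in the finite-dimensional space which those operators span.
All norms on that space, and all separating families of seminorms, define the same topology.
The estimates therefore hold in each of the senses considered in~\cite{AM19}, whenever the norms involved are finite: in Sobolev operator norms, after applying the operators to a section, and in the supremum norm of the total symbol.

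A formal connection is a series $\dT+\sum_l\FHW^{(l)}h^l$, where the $\FHW^{(l)}$ are $1$-forms on $\T$ with values in $\End(\Dk)$.
Following~\cite{AM19}, one asks that they act on symbols as differential operators.
Commutators with fixed differential operators do so by the Leibniz rule.

\section{The formal connection and the recursion}
\label{sec:formal}

\subsection{Existence, uniqueness and flatness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\FHW$ by~\eqref{eq:FHW}.
This amounts to expanding the two factors
\[
\frac1t=-\frac1k\,\frac{ikh}{1-ikh}\,,\qquad\frac1{\bar t}=-\frac1k\,\frac{-ikh}{1+ikh}
\]
of~\eqref{eq:EHW} as geometric series.
The left-hand side of~\eqref{eq:asymptotic} is then exactly
\[
(ikh)^L\Bigl[\frac{b(V)}{2t}-(-1)^L\frac{\bar b(V)}{2\bar t},D\Bigr]=O(s^{-L-1})\,,
\]
which proves existence.
If two formal connections satisfy~\eqref{eq:asymptotic}, their $L$-th truncations applied to $D$ differ by a polynomial in $h$ of degree at most $L$ which is $o(h^L)$, hence zero.
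This proves uniqueness.

An element of $\Gamma$ changes $F$ by a function of $\sigma$ alone.
It thus changes $b$, $\bar b$ and $\dT F$ by scalar forms, which do not affect commutators.
So $\FHW$ is invariant.

For flatness, we clear denominators.
On operator-valued forms, both $(1+k^2h^2)\EHW$ and $(1+k^2h^2)\FHW$ are given by the polynomial
\begin{equation}
\label{eq:Q}
Q(h)=(1+k^2h^2)\,\dF-\frac{ih}2\ad_{b+\bar b}+\frac{kh^2}2\ad_{b-\bar b}\,.
\end{equation}
For each family $D$, the polynomial $Q(h)^2D$ has infinitely many zeros by Proposition~\ref{prop:factor}, so it vanishes.
Since $1+k^2h^2$ is invertible in $\Cx[[h]]$, we conclude that $\FHW^2=0$.
\end{proof}

The identity $Q(h)^2=0$ also shows that $\EHW$ is flat for real $s$, which recovers the theorem of~\cite{AG14} on $\HW$.

\subsection{Closedness of the obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $S=\sum_{n<l}\Rc^{(n)}(D)h^n$.
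The hypothesis says that $\FHW S\equiv-\Obs^{(l)}h^l$ modulo $h^{l+1}$.
Since $\FHW\equiv\dF$ modulo $h$, we get
\[
0=\FHW^2S\equiv-\bigl(\dF\Obs^{(l)}\bigr)h^l\pmod{h^{l+1}}\,.\qedhere
\]
\end{proof}

\subsection{The first step for curve operators}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Recall that $a=-\frac i2\Delta^F$.
We have $\dF\mathcal C_f=0$, and $\mathcal C_f$ commutes with functions.
Hence~\eqref{eq:primitive} gives
\[
\dF[a,\mathcal C_f]=[\dF a,\mathcal C_f]=\frac i2\bigl[b+\bar b,\mathcal C_f\bigr]\,,
\]
which is~\eqref{eq:recursion} for $l=1$.
The operator $a$ is unchanged when a function of $\sigma$ is added to $F$, so it is $\Gamma$-invariant.
Finally, by~\eqref{eq:Q}, the polynomial $Q(h)\bigl(\mathcal C_f+h[a,\mathcal C_f]\bigr)$ is divisible by $h^2$.
The covariant derivative in the statement is therefore $O(s^{-2})=o(|t|^{-1})$.
\end{proof}

\section{Trivialisations in genus 1}
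\label{sec:genus1}

Let $\M$ now be the smooth part of the moduli space of flat $\SU(n)$-connections on a closed oriented surface of genus $1$.
It is an open part of a finite quotient of a torus, and $\omega$ and all the $J_\sigma$ have constant coefficients in linear coordinates.
Thus $F=0$ and $\lambda=0$, so that $\dF=\dT$ and $a=-\frac i2\Delta$.
The metric does depend on $\sigma$, which means that $\tilde G\ne0$.

We no longer assume (H1).
The proof of existence and uniqueness of $\FHW$ did not use it, and flatness will be evident from Proposition~\ref{prop:gauge}.

\subsection{The gauge transformation}

The series $u=\frac1k\arctan(kh)$ satisfies
\begin{equation}
\label{eq:u}
e^{\pm2iku}=\frac{1\pm ikh}{1\mp ikh}=1+2\sum_{n\ge1}(\pm ikh)^n\,.
\end{equation}
As $u$ has no constant term, $U=e^{ua}$ is a family of invertible elements of $\Ak$.

\begin{Proposition}
\label{prop:gauge}
For every section $X$ of $\Ak\times\T$ one has
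\[
\FHW\bigl(UXU^{-1}\bigr)=U(\dT X)U^{-1}\,.
\]
\end{Proposition}

\begin{proof}
In linear holomorphic coordinates, $\Delta=g^{j\bar l}(\nabla_j\nabla_{\bar l}+\nabla_{\bar l}\nabla_j)$ and $b=G^{mj}\nabla_m\nabla_j$ have constant coefficients.
By~\eqref{eq:ccr} we have $[a,\nabla_j]=ik\nabla_j$ and $[a,\nabla_{\bar l}]=-ik\nabla_{\bar l}$, so
\[
[a,b]=2ik\,b\,,\qquad[a,\bar b]=-2ik\,\bar b\,.
\]
Put $\eta=(b-\bar b)/4k$.
Then $\dT a=\frac i2(b+\bar b)=[a,\eta]$.
The derivations $\dT$ and $[\,\cdot\,,\eta]$ agree on $a$, and therefore on $U$.
It follows that
\[
-(\dT U)U^{-1}=\eta-U\eta U^{-1}=\frac{1-e^{2iku}}{4k}\,b-\frac{1-e^{-2iku}}{4k}\,\bar b\,.
\]
By~\eqref{eq:u}, this is the form whose commutator appears in~\eqref{eq:FHW}.
Hence $\FHW=\dT-\ad_{(\dT U)U^{-1}}$, and the claim is the Leibniz rule.
\end{proof}

\subsection{Solution of the numeric recursion}

\begin{proof}[Proof of Theorem~\ref{thm:genus1}]
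(i) In $E^+_{m,l}$, the unknown $\alpha^{(l)}_{m-1}$ has coefficient $ik\ne0$.
Every other unknown there has a smaller upper index, or the same upper index and a smaller lower one.
By induction, a solution is determined by the $\alpha_l^{(l)}$.

The numbers $\alpha_j^{(l)}=[h^l](\varphi u^{l-j})$ take the prescribed values for $j=l$.
Substituting them in~\eqref{eq:numeric} and putting $n=m-j$ gives
\[
E^\pm_{m,l}=[h^l]\Biggl(\varphi\,u^{l-m}\sum_{n\ge1}\biggl(\frac{(\pm2iku)^n}{2\,n!}-(\pm ikh)^n\biggr)\Biggr)\,,
\]
where we have included the terms with $n>m$ because they are divisible by $h^{l+1}$.
The inner sum vanishes by~\eqref{eq:u}.

(ii) For these coefficients, \eqref{eq:ansatz} sums to
\[
\Rc(D)=\varphi\exp(u\ad_a)D=\varphi\,UDU^{-1}\,.
\]
This is parallel by Proposition~\ref{prop:gauge}, and $\Mod_\Sigma$-invariant because $\Delta$ is.
Different series $\varphi$ give different maps, since $\Rc(1)=\varphi$, and those with constant term $1$ are invertible.

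Conversely, suppose that some array $\alpha_j^{(l)}$ yields a parallel series for every $D$.
After subtracting the solution from (i) with the same $\alpha_l^{(l)}$, we may assume that these all vanish, and we must show that the whole array does.
If not, let $l$ be minimal such that some $\alpha_j^{(l)}\ne0$.
Then $\Rc^{(l)}$ is a polynomial in $\ad_a$ of degree $n\ge1$, and~\eqref{eq:recursion} says that $\Rc^{(l)}(D)$ is independent of $\sigma$ for all $D$.

Choose a tangent vector $V$ to $\T$ and a local linear function $\ell$ on $\M$ with $\tilde G(V)\cdot\dd\ell\ne0$.
Let $D=\mathcal C_f$, where $f=e^\ell$ near some point.
For an operator $P$ with constant coefficients in the covariant derivatives, $[a,e^\ell P]$ equals $-ie^\ell\nabla_{\tilde g\cdot\dd\ell}P$ up to terms of order at most that of $P$.
So near that point the $n$-th symbol of $\Rc^{(l)}(D)$ is a non-zero constant times $e^\ell(\tilde g\cdot\dd\ell)^n$.
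The derivative of the latter along $V$ is
\[
-n\,e^\ell(\tilde g\cdot\dd\ell)^{n-1}\bigl(\tilde G(V)\cdot\dd\ell\bigr)\ne0\,,
\]
a contradiction.

(iii) Put $r=iu/2$.
Then $U=e^{-r\Delta}$, and~\eqref{eq:u} gives $e^{4kr}=-\bar t/t$.
\end{proof}

\appendix

\section{Local facts on differential operators}

\subsection*{Holomorphic families}

By the Newlander-Nirenberg theorem with parameters~\cite{NW63}, near any point of $\M\times\T$ there are $J_\sigma$-holomorphic coordinates $z$ on $\M$ which depend smoothly on $\sigma$.
The Dolbeault lemma with parameters then gives a holomorphic frame $e$ of $\Lq$, also smooth in $\sigma$.
Two consequences are used in Section~\ref{sec:factor}.
First, any germ $f(z)e^p$ of a holomorphic section at one value of $\sigma$ extends, by the same formula, to a holomorphic family.
Second, by Taylor's theorem, the products $z^Ie^p\,\overline{z^{I'}e^q}$, with $I$ and $I'$ multi-indices, span all finite jets of sections of $\Lq^{p-q}$ at the given point of $\M$.

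\subsection*{Pure operators}

Fix $\sigma$.
An operator on $\Lq^p$ is \emph{pure} if in holomorphic coordinates it has the form $\sum_IP_I\nabla^I$, where the $P_I$ are smooth functions and the $\nabla^I$ are monomials in the commuting operators $\nabla_j$.

\begin{Lemma}
\label{lem:pure}
Let $P$ be a differential operator on $\Lq^p$ of order at most $n$.
\begin{enumerate}
\item[(i)] Exactly one pure operator $P'$ agrees with $P$ on all local holomorphic sections.
It has order at most $n$, and its $n$-th symbol is the $(n,0)$ part of that of $P$.
\item[(ii)] If $P$ is pure, then
\[
[\nabla_{\bar l},P]=\sum_I(\partial_{\bar l}P_I)\nabla^I-p\,P^{[l]}\,,
\]
where $P^{[l]}$ is pure of order at most $n-1$, with coefficients determined by the $P_I$ and $g$ alone.
If every $P^{[l]}$ is a function, then $P$ has order at most $1$.
\item[(iii)] If $P$ is pure and preserves local holomorphic sections, then $[\nabla_{\bar l},P]=0$.
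If moreover $n\le1$ and (H1) holds, then $P$ is a constant.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) In a chart, use~\eqref{eq:ccr} to move every $\nabla_{\bar l}$ to the right, and discard the terms which end in one.
A pure operator which annihilates all local holomorphic sections is zero, as one sees by testing its top coefficients at $z_0$ on the sections $(z-z_0)^Ie^p$.
This gives uniqueness, and so the local operators glue.

(ii) The formula follows from~\eqref{eq:ccr} and the Leibniz rule.
They also show that the $(n-1)$-th symbol of $P^{[l]}$ is $g_{j\bar l}\,\partial_{\xi_j}\sum_{|I|=n}P_I\xi^I$.
If $n\ge2$ and every $P^{[l]}$ is a function, these symbols vanish.
As $g$ is non-degenerate, the $P_I$ with $|I|=n$ then vanish too, and we may lower $n$.

(iii) The commutator is pure by (ii) and annihilates local holomorphic sections, so it vanishes by (i).
Its terms of order $n$ show that the $n$-th symbol of $P$ is holomorphic.
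For $n=1$ this symbol is a holomorphic vector field on $\M$, hence zero.
For $n=0$ it is a holomorphic function, hence constant.
\end{proof}

\begin{thebibliography}{ADPW91}

\bibitem[And12]{And12}
J.~E. Andersen, \emph{Hitchin's connection, Toeplitz operators, and symmetry invariant deformation quantization}, Quantum Topol. \textbf{3} (2012), 293--325.

\bibitem[AG14]{AG14}
J.~E. Andersen and N.~L. Gammelgaard, \emph{The Hitchin-Witten connection and complex quantum Chern-Simons theory}, arXiv:1409.1035.

\bibitem[AM19]{AM19}
J.~E. Andersen and A.~Malus\`a, \emph{Asymptotic properties of the Hitchin-Witten connection}, Lett. Math. Phys. \textbf{109} (2019); arXiv:1805.04868.

\bibitem[AMa16]{AMa16}
J.~E. Andersen and S.~Marzioni, \emph{The genus one complex quantum Chern-Simons representation of the mapping class group}, arXiv:1608.06872.

\bibitem[ADPW91]{ADPW91}
S.~Axelrod, S.~Della Pietra and E.~Witten, \emph{Geometric quantization of Chern-Simons gauge theory}, J. Differential Geom. \textbf{33} (1991), 787--902.

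\bibitem[BBMP]{BBMP}
T.~Baier, M.~Bolognesi, J.~Martens and C.~Pauly, \emph{The Hitchin connection in arbitrary characteristic}, arXiv:2002.12288.

\bibitem[GJ98]{GJ98}
B.~van Geemen and A.~J. de Jong, \emph{On Hitchin's connection}, J. Amer. Math. Soc. \textbf{11} (1998), 189--228.

\bibitem[Hit90]{Hit90}
N.~J. Hitchin, \emph{Flat connections and geometric quantization}, Comm. Math. Phys. \textbf{131} (1990), 347--380.

\bibitem[NW63]{NW63}
A.~Nijenhuis and W.~B. Woolf, \emph{Some integration problems in almost-complex and complex manifolds}, Ann. of Math. \textbf{77} (1963), 424--489.

\bibitem[Wit91]{Wit91}
E.~Witten, \emph{Quantization of Chern-Simons gauge theory with complex gauge group}, Comm. Math. Phys. \textbf{137} (1991), 29--66.

\end{thebibliography}

\end{document}
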